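\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{ex}{Example}
\newtheorem{citethm}{Theorem}
\renewcommand{\thecitethm}{\Alph{citethm}}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Artin's theorem for operator polynomials]{Artin's theorem and the Krivine--Stengle Positivstellensatz for operator polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{real algebraic geometry, operator polynomials, Hilbert's 17th problem}

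\subjclass[2020]{14P10, 13J30, 47A56}


\begin{abstract}
We extend Artin's solution of Hilbert's 17th problem and the Krivine--Stengle positivstellensatz to polynomials whose coefficients are bounded operators on a separable infinite-dimensional Hilbert space. No compactness or archimedean hypothesis is needed. Scalar denominators are known to be insufficient, and ours are operator polynomials. We also obtain a Fej\'er--Riesz theorem with denominators for nonnegative operator trigonometric polynomials in any number of variables, a stabilized positivstellensatz with universal denominators over every $C^\ast$-algebra, and approximate certificates for matrix polynomials whose degree does not depend on the size.
\end{abstract}

\maketitle

\section{Introduction}

Let $x=(x_1,\ldots,x_d)$ be commuting hermitian variables and $S$ a finite subset of $\RR[x]$. Put
$$K_S:=\{x\in\RR^d \mid g(x)\ge 0 \text{ for all } g\in S\},$$
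and let $\widehat S$ be the set of all products of distinct elements of $S$, including the empty product $1$. For a unital $C^\ast$-algebra $\cA$, let $M_S(\cA)$ be the set of finite sums of elements $g\,s^\ast s$ with $g\in S\cup\{1\}$ and $s\in\CC[x]\otimes\cA$. Put $T_S(\cA):=M_{\widehat S}(\cA)$ and $\Sigma^2(\cA):=M_\emptyset(\cA)$. We omit $\cA$ when it is clear from the context. For $\cA=\CC$ these are the usual quadratic module, preordering and cone of sums of squares.

The basic result of real algebraic geometry is the positivstellensatz of Krivine \cite{kr} and Stengle \cite{st}. We use it in the following form, see \cite[Theorem 4.4.2]{bcr}.

\begin{citethm}
\label{stengle}
Let $f,\varphi\in\RR[x]$, and suppose that $f(x)>0$ at every $x\in K_S$ with $\varphi(x)\ne0$. Then $tf=\varphi^{2m}+t'$ for some $m\ge1$ and $t,t'\in T_S$.
\end{citethm}

The choice $\varphi=1$ characterizes the polynomials that are positive on $K_S$, and the choice $\varphi=f$ those that are nonnegative. For $S=\emptyset$ the latter gives Artin's solution of Hilbert's 17th problem.

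Artin's theorem was extended to matrix polynomials by Gondard and Ribenboim \cite{gr} and by Procesi and Schacher \cite{ps}. Theorem \ref{stengle} was extended by Schm\"udgen \cite{sm} and by Cimpri\v c \cite{c2}. The argument of \cite{c2} gives the following statement.

\begin{citethm}
\label{matrix}
If a hermitian matrix polynomial $p$ is positive semidefinite on $K_S$, then there is a matrix polynomial $q$ such that $q^\ast pq\in T_S$ and $\ker q(x)^\ast\subseteq\ker p(x)$ for every $x\in K_S$.
\end{citethm}

The condition on the kernels guarantees that the identity really proves $p\ge0$. This form of Artin's theorem was proposed for general $\ast$-algebras in \cite[Section 4.1]{sm}; see also \cite{ss}.

We are interested in what happens when matrices are replaced by operators on an infinite-dimensional space. This question goes back to Ambrozie and Vasilescu \cite{av}. The general positive results in several variables need both strict positivity and some form of compactness. The following one is a special case of the theory developed by Cimpri\v c in \cite{c1}, see Section 5 there, and can also be extracted from \cite{av}. Further results of this kind are in \cite{cz}.

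\begin{citethm}
\label{archimedean}
Suppose that $c-\sum x_j^2\in M_S(\CC)$ for some real $c$. If $\cA$ is a unital $C^\ast$-algebra and $p\in\CC[x]\otimes\cA$ is hermitian, with $p(x)$ positive and invertible for all $x\in K_S$, then $p\in\eps+M_S(\cA)$ for some $\eps>0$.
\end{citethm}

Theorem \ref{archimedean} contains Dritschel's multivariate operator Fej\'er--Riesz theorem \cite{dr}. Outside its hypotheses there are counterexamples. Nonnegative matrix trigonometric polynomials in two variables are sums of hermitian squares, but operator ones need not be, see \cite{dkmv,sd}. Even denominators do not help if they are scalar. Using a theorem of Reznick \cite{r2}, Jindal, Klep and Vol\v ci\v c \cite{jkv} showed that a positive semidefinite operator polynomial on $\RR^3$ need not be a sum of hermitian squares in $\CC(x)\otimes B(H)$. In this sense Hilbert's 17th problem has a negative answer for operator polynomials.

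We show that the answer becomes positive once the denominator is allowed to be an operator polynomial, as in Theorem \ref{matrix}. Our two main results hold for every $S$.

\begin{citethm}
\label{nonneg}
Let $H$ be a separable infinite-dimensional complex Hilbert space. For a hermitian $p\in\CC[x]\otimes B(H)$ the following are equivalent:
\begin{enumerate}
\item $p(x)\ge0$ for every $x\in K_S$.
\item There is $q\in\CC[x]\otimes B(H)$ such that $q^\ast pq\in T_S$ and $\ker q(x)^\ast=\ker p(x)$ for every $x\in K_S$.
\end{enumerate}
If $p(x)$ is zero or has infinite rank for each $x\in K_S$, then the degrees of $q$ and of the squares in (2) can be bounded in terms of $d$, $S$ and $\deg p$.
\end{citethm}

For strict positivity there is a certificate with no condition on kernels. Put
$$\rho:=2(1+x_1^2)\cdots(1+x_d^2).$$

\begin{citethm}
\label{strict}
For $H$ and $p$ as in Theorem \ref{nonneg} the following are equivalent:
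\begin{enumerate}
\item There is $N\in\NN$ such that $p(x)\ge\rho(x)^{-N}$ for every $x\in K_S$.
\item There is $q\in\CC[x]\otimes B(H)$ such that $q^\ast pq\in1+T_S$ and $qq^\ast\in1+T_S$.
\end{enumerate}
\end{citethm}

For a matrix polynomial, (1) just says that $p$ is positive definite on $K_S$, by \cite[Proposition 2.6.2]{bcr}. For operators the polynomial lower bound is not automatic.

The proof of Theorem \ref{strict} passes through a result which is valid for all $C^\ast$-algebras and uses no products of constraints. Its denominators do not depend on $p$ or $S$, like the uniform denominators of \cite{r1,av}. The price is that $p$ must be stabilized. Let $E$ be a rank one projection on $\ell^2$ and put $p\oplus1:=E\otimes p+(1-E)\otimes1$.

\begin{citethm}
\label{universal}
There are explicit polynomials $q_{l,n}\in\CC[x]\otimes B(\ell^2)$, for $l\ge1$ and $n>dl$, which are invertible at every real point and have the following property. For every $S$, every unital $C^\ast$-algebra $\cA$ and every hermitian $p\in\CC[x]\otimes\cA$, the following are equivalent:
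\begin{enumerate}
\item There is $N\in\NN$ such that $p(x)\ge\rho(x)^{-N}$ for every $x\in K_S$.
\item $q_{l,n}^\ast(p\oplus1)q_{l,n}\in1+M_S(B(\ell^2)\otimes_{\min}\cA)$ for some $l$ and $n$.
\end{enumerate}
\end{citethm}

Theorems \ref{nonneg} and \ref{strict} rest on the same idea. An infinite-dimensional space contains infinitely many vectors that do not interact through $p$, and Theorem \ref{stengle} certifies the positivity of $p$ on each of them. We use these vectors to carry penalty terms which enforce linear relations among auxiliary variables. For Theorem \ref{nonneg} the relations describe a vector of monomials, so that a certificate of bounded degree can imitate one of arbitrarily high degree. For Theorem \ref{strict} they describe a Szeg\H o kernel, which is an approximate eigenvector of the coordinate functions on a torus. Both devices are classical, the first as Higman's linearization and the second in dilation theory.

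Finally, we show that in finite dimensions a degree bound independent of the size survives if one gives up a small fraction of the rank.

\begin{citethm}
\label{finite}
Suppose that $K_S$ has nonempty interior. For all $k\in\NN$ and $0<\eps<1$ there is $D\in\NN$ with the following property. For every $n$ and every hermitian $n\times n$ matrix polynomial $p$ of degree at most $k$ which is positive semidefinite on $K_S$, there is an $n\times r$ matrix polynomial $q$ of rank $r\ge(1-\eps)n$ over $\CC(x)$ such that $q^\ast pq$ is diagonal with entries in $T_S$. The degrees of $q$ and of the squares are at most $D$.
\end{citethm}

\section{Decoupled vectors}
\label{tools}

In this section we collect the consequences of Theorem \ref{stengle} that we need and find the vectors to which they will be applied.

The \textit{degree} of a polynomial will mean the largest exponent with which a single variable occurs in it. Coefficients may be operators between different Hilbert spaces, and a vector is regarded as an operator on $\CC$. We abbreviate $s^\ast s$ to $|s|^2$. If $s=\sum s_\alpha x^\alpha$ and all $s_\alpha^\ast s_\beta$ lie in a $C^\ast$-algebra $\cA$, then $|s|^2\in\Sigma^2(\cA)$, as one sees by taking the square root of the positive matrix $[s_\alpha^\ast s_\beta]$.

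The first lemma is a uniform version of Theorem \ref{stengle}. Treating the coefficients as variables is a standard device, cf. \cite{de}.

\begin{lem}
\label{uniform}
For every $k$ there are $l,m\ge1$, depending only on $d$, $S$ and $k$, with the following property. If $f$ and $\varphi$ are as in Theorem \ref{stengle} and have degree at most $k$, then
$$a^2f=\varphi^{2m}+\sum_{g\in\widehat S}g\,|s_g|^2$$
for some $a\in\RR[x]$ and $s_g\in\RR[x]^l$ of degree at most $l$. If $\varphi=1$ and $f$ ranges over a bounded set of polynomials that are $\ge1$ on $K_S$, then $a$ and the $s_g$ can be chosen in bounded sets.
\end{lem}

\begin{proof}
Let $c$ be the vector of coefficients of $(f,\varphi)$. By the Tarski--Seidenberg theorem the admissible $c$ form a semialgebraic set. It is a finite union of sets of the form $\{h_1\ge0,\ldots,h_j\ge0,\ h\ne0\}$. The vectors $c$ for which $\varphi=1$ and $f\ge1$ on $K_S$ form a closed semialgebraic set, which has such a decomposition with $h=1$ by \cite[Theorem 2.7.2]{bcr}.

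For each of these finitely many pieces, apply Theorem \ref{stengle} in $\RR[c,x]$ to the constraints $S\cup\{h_1,\ldots,h_j\}$ and the pair $(f,h\varphi)$. After multiplication by powers of $(h\varphi)^2$ the exponent is the same, say $2n$, for all pieces. Specialize $c$ and divide by $h(c)^{2n}$. We get
$$F:=tf=\varphi^{2n}+t',\qquad t,t'\in T_S,$$
where the number and the degrees of the squares are bounded. When $h=1$ their coefficients are bounded for bounded $c$. Now $a:=(1+t)F$ satisfies
$$a^2f=(1+t+t^2)Ftf^2+F^3\in\varphi^{6n}+T_S.\qedhere$$
\end{proof}

We also recall the short proof of Theorem \ref{matrix}, following \cite{c2}.

\begin{proof}[Proof of Theorem \ref{matrix}]
Let $\chi:=\det(y-p(x))\in\RR[x,y]$. Apply Theorem \ref{stengle} to $S\cup\{\chi,-\chi\}$ and $f=\varphi=y$. Modulo $\chi$ we get $ty\equiv y^{2m}+t'$, with $t,t'$ in the preordering of $\RR[x,y]$ generated by $S$. Hence $(ty)^2y\equiv(y^{2m}+t')ty^2$. Substitute $p$ for $y$ and let $q$ be the hermitian matrix obtained from $ty$. By the Cayley--Hamilton theorem, $qpq\in T_S$ and $q\ge p^{2m}$ on $K_S$.
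\end{proof}

Let $P=\sum P_\alpha x^\alpha\in\CC[x]\otimes B(H)$ be hermitian. We say that $u,u'\in H$ are \textit{decoupled} (for $P$) if $\langle u,u'\rangle=0$ and $\langle P_\alpha u,u'\rangle=0$ for all $\alpha$. The vectors that are decoupled from all members of a finite set form a closed subspace of finite codimension.

\begin{lem}
\label{decoupled}
Suppose that $P\ge0$ on $K_S$. Every closed subspace $H'\subseteq H$ of finite codimension contains a vector $u$ such that $u^\ast P(x)u>0$ at every $x\in K_S$ at which $P(x)$ has infinite rank.
\end{lem}

\begin{proof}
We choose pairwise decoupled $u_1,u_2,\ldots\in H'$ and put $f_j:=u_j^\ast Pu_j$. Suppose that $f_1,\ldots,f_{j-1}$ have a common zero $z\in K_S$ at which $P(z)$ has infinite rank. The quadratic form of a positive operator of infinite rank cannot vanish on a subspace of finite codimension, so we can choose $u_j$ with $f_j(z)>0$. The polynomials obtained in this way are linearly independent and of bounded degree, so the process stops. Then $u:=\sum u_j$ has the required property, because $u^\ast Pu=\sum f_j$.
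\end{proof}

\section{Theorem \ref{nonneg} and trigonometric polynomials}
\label{nonnegsec}

In this section we prove Theorem \ref{nonneg}, deduce a Fej\'er--Riesz theorem, and show that the denominators cannot be made surjective.

The Gram--Schmidt process and Theorem \ref{stengle} certify $p$ on larger and larger subspaces, but the degrees grow without bound. The following lemma allows us to bring them down. Fix $M\ge1$. Let $\mu$ be the column of the monomials $x^\alpha$ with $\alpha\in\{0,\ldots,M\}^d$, and let $e_\alpha$ be the corresponding basis of $\CC^\nu$, where $\nu=(M+1)^d$. Let $\Lambda$ be the matrix with rows
$$x_ie_\alpha^\ast-e_{\alpha+1_i}^\ast\qquad(1\le i\le d,\ \alpha_i<M),$$
where $1_i$ is the $i$-th unit multi-index. Then $\Lambda$ has degree one and $\Lambda\mu=0$.

\begin{lem}
\label{linearize}
Let $D\ge1$ and let $\Delta$ be a hermitian matrix polynomial on $\CC^n\oplus\CC^\nu$ of degree at most $D$ such that $(1_n\oplus\mu)^\ast\Delta(1_n\oplus\mu)=0$. Put $\widetilde\Lambda:=[\,0\ \ \Lambda\,]$. Then $\Delta=L^\ast\widetilde\Lambda+\widetilde\Lambda^\ast L$ for some $L$ of degree at most $D$.
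\end{lem}

\begin{proof}
Let $\mathcal N$ be the vector space of all $L_1^\ast\widetilde\Lambda+\widetilde\Lambda^\ast L_2$ with $\deg L_1,\deg L_2\le D$, and let $b_1,\ldots,b_n$ be the standard basis of $\CC^n$. The upper left block of $\Delta$ is zero. Thus $\Delta$ is a linear combination of terms
$$x^\gamma e_\alpha e_\beta^\ast,\qquad x^\gamma b_je_\beta^\ast,\qquad x^\gamma e_\alpha b_j^\ast,\qquad \gamma\in\{0,\ldots,D\}^d.$$
Modulo $\mathcal N$ we may move one unit between $\gamma_i$ and $\alpha_i$, or between $\gamma_i$ and $\beta_i$, as long as all indices stay in their ranges. Since $D\ge1$, two such moves in a suitable order also transfer one unit between $\alpha_i$ and $\beta_i$. So the class of a term of the first kind depends only on $\alpha+\beta+\gamma$. For the other two kinds it depends only on $(j,\beta+\gamma)$ and $(j,\alpha+\gamma)$, respectively. The hypothesis says that the coefficients of $\Delta$ add up to zero within each of these groups. Hence $\Delta\in\mathcal N$, and we take $L=\frac12(L_1+L_2)$.
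\end{proof}

We also need a standard compactness argument.

\begin{lem}
\label{limit}
Let $B\in\CC[x]\otimes B(\ell^2)$ be hermitian. If its compression $B_n$ to the first $n$ coordinates is in $\Sigma^2$ for infinitely many $n$, then $B=|s|^2$ with $\deg s\le\frac12\deg B$.
\end{lem}

\begin{proof}
Write $B_n=|s_n|^2$. Leading terms cannot cancel, so $\deg s_n\le\frac12\deg B$. Since $\|s_n(x)\|^2\le\|B(x)\|$ for all real $x$, interpolation shows that the coefficients $s_{n,\alpha}$ are uniformly bounded. The positive operator matrices $[s_{n,\alpha}^\ast s_{n,\beta}]$ therefore have a weak cluster point $[\Gamma_{\alpha\beta}]\ge0$. It satisfies $B=\sum\Gamma_{\alpha\beta}x^{\alpha+\beta}$, and its square root gives $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonneg}]
If (2) holds and $x\in K_S$, then $p(x)$ is nonnegative on the closure of $\ran q(x)$. This closure is $(\ker p(x))^\perp$, so $p(x)\ge0$.

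Conversely, assume (1). Put $P:=p^3$ and $k:=\deg P$. We will construct $W\in\CC[x]\otimes B(\ell^2,H)$ such that
\begin{equation}
\label{goal}
W^\ast PW\in T_S,\qquad \ran p(x)\subseteq\overline{\ran p(x)W(x)}\quad(x\in K_S).
\end{equation}
After identifying $\ell^2$ with $H$, the polynomial $q:=pW$ then satisfies (2). Decoupling will refer to $P$.

\medskip
\textit{Step 1. Auxiliary columns.} Write $P=P_0+\sum_i\varphi_ib_i$, where $P_0$ has hermitian coefficients of finite rank, the $\varphi_i\in\RR[x]$ have degree at most $k$, and the hermitian operators $b_i$ are linearly independent modulo operators of finite rank. Put $\varphi:=\sum\varphi_i^2$. Then $P(x)$ has finite rank if and only if $\varphi(x)=0$, and in this case $P(x)=P_0(x)$.

Take $l$ and $m$ from Lemma \ref{uniform} for the degree $2k$, and put $\psi:=\varphi^{2m}$. By Lemmas \ref{decoupled} and \ref{uniform} we can find a row $Y=[\,a_1u_1\ \cdots\ a_ju_j\,]$ of any given length, with $a_i\in\RR[x]$ of degree at most $l$, such that the vectors $u_i$ are decoupled from each other and from any given finite set, and
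\begin{equation}
\label{slack}
Y^\ast PY=\psi+\tau.
\end{equation}
Here $\tau$ is a diagonal matrix with entries in $T_S$, represented by squares of polynomials of degree at most $l$. We call such a $Y$ an \textit{auxiliary row}.

Let $F\subseteq H$ be a finite-dimensional subspace containing the ranges of the coefficients of $P_0$, and let $P_F$ be the compression of $P$ to $F$. Theorem \ref{matrix} gives $Q$ with $Q^\ast P_FQ\in T_S$ and $\ran P_F(x)\subseteq\ran Q(x)$ on $K_S$. Fix
$$N:=l+1+k+4km+\max_{g\in\widehat S}\deg g+\deg Q,$$
where the zero polynomial is given degree $0$. Let $w$ be the column of all monomials of degree at most $N$ and put $\sigma:=|w|^2$.

We will construct finite rows $W_0,W_1,\ldots$ of polynomial vectors, each obtained from the previous one by adding columns, with
\begin{equation}
\label{induction}
\begin{gathered}
\deg W_n\le N+l+1,\qquad W_n^\ast PW_n=\psi B_n+(C_0\oplus\cdots\oplus C_n),\\
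C_n\in T_S,\qquad B_n\in\eta_n\sigma+\Sigma^2\ \text{ for some real }\eta_n>0 .
\end{gathered}
\end{equation}
Moreover, $B_n$ will be the upper left block of $B_{n+1}$ and $\deg B_n\le2N+2$. For $n\ge1$ the squares in $C_n$ will be squares of polynomials of degree at most $N+l+1$.

To begin, let $W_0:=Q+Y(w\otimes1_F)$, where $Y$ is an auxiliary row decoupled from $F$. By \eqref{slack}, condition \eqref{induction} holds with $B_0=\sigma$. If $x\in K_S$ and $\varphi(x)=0$, then $p(x)$ vanishes on $F^\perp$ and has the same range as $P_F(x)$. Therefore
\begin{equation}
\label{finiterank}
\ran p(x)W_0(x)=\ran p(x)Q(x)=\ran p(x)\qquad(x\in K_S,\ \varphi(x)=0).
\end{equation}

\medskip
\textit{Step 2. A new vector of high degree.} Let $\xi_1,\xi_2,\ldots$ be a sequence in which every member of a countable dense subset of $H$ occurs infinitely often. Suppose that $W_{n-1}$ has been constructed. Put $G:=W_{n-1}^\ast PW_{n-1}$ and $\delta:=\det G$. By \eqref{induction}, $\delta>0$ on $K_S\cap\{\varphi\ne0\}$. The polynomial vector
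$$v:=\delta\xi_n-W_{n-1}\adj(G)\,W_{n-1}^\ast P\xi_n$$
satisfies $W_{n-1}^\ast Pv=0$. The polynomial $f:=v^\ast Pv$ is nonnegative on $K_S$. By the scalar case of Theorem \ref{matrix} there is a polynomial $h$ such that $|h|^2f\in T_S$ and $h$ has no zeros on $K_S\cap\{f\ne0\}$.

Take $M$ large and let $\mu$ and $\Lambda$ be as in Lemma \ref{linearize}. Then we can write
$$hv=\Phi\mu,\qquad |h|^2f=\mu^\ast\Theta\mu,\qquad\Theta=\sum_{g\in\widehat S}g\,\Gamma_g,$$
with a constant operator $\Phi\colon\CC^\nu\to H$ and constant matrices $\Gamma_g\ge0$.

\medskip
\textit{Step 3. Lowering the degree.} For $\eps,\lambda>0$ put
$$\Xi:=\begin{bmatrix}\lambda\,w\otimes\Lambda\\ \eps\,w\otimes1_\nu\end{bmatrix},\qquad
W_n:=[\,W_{n-1}\quad\psi\Phi+Y\Xi\,].$$
Here $Y$ is an auxiliary row of the appropriate length, decoupled from the ranges of $\Phi$ and of the coefficients of $W_{n-1}$. It is chosen before $\eps$ and $\lambda$. Clearly $\deg W_n\le N+l+1$. By \eqref{slack}, the identity in \eqref{induction} holds with
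\begin{gather*}
C_n:=\psi^2\Theta+\Xi^\ast\tau\,\Xi,\qquad
B_n:=(B_{n-1}\oplus\eps^2\sigma)+\lambda^2\sigma|\widetilde\Lambda|^2+\Delta,\\
\Delta:=\begin{bmatrix}0&W_{n-1}^\ast P\Phi\\ \Phi^\ast PW_{n-1}&\psi(\Phi^\ast P\Phi-\Theta)\end{bmatrix}.
\end{gather*}
We have $\deg\Delta\le2N$ by the choice of $N$, and the degree bounds for $B_n$ and $C_n$ follow.

By Step 2, $\Delta$ satisfies the hypothesis of Lemma \ref{linearize}, so $\Delta=L^\ast\widetilde\Lambda+\widetilde\Lambda^\ast L$ with $\deg L\le2N$. Write $L=\sum_\beta x^\beta L_\beta$, where $x^\beta$ runs through the entries of $w$ and $\deg L_\beta\le N$. Then
$$\lambda^2\sigma|\widetilde\Lambda|^2+\Delta=\sum_\beta\big|\lambda x^\beta\widetilde\Lambda+\lambda^{-1}L_\beta\big|^2-\lambda^{-2}\sum_\beta|L_\beta|^2 .$$
Each $L_\beta$ is a constant matrix times $w\otimes1$. Hence $c\sigma-\sum|L_\beta|^2\in\Sigma^2$ for a constant $c$ which does not depend on $\eps$ or $\lambda$. It follows that
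$$B_n\in\big(\min(\eta_{n-1},\eps^2)-c\lambda^{-2}\big)\sigma+\Sigma^2.$$
So for every $\eps>0$ we can satisfy \eqref{induction} by taking $\lambda$ large.

\medskip
\textit{Step 4. The choice of $\eps$.} Let $K_n$ be the compact set of all $x\in K_S$ with $\|x\|\le n$ and $\varphi(x)\ge1/n$. We claim that, for small $\eps$ and all $\lambda$,
\begin{equation}
\label{approx}
\dist\big(p(x)\xi_n,\ \ran p(x)W_n(x)\big)\le1/n\qquad(x\in K_n).
\end{equation}
Since $\xi_n-v/\delta$ lies in the range of $W_{n-1}$, the distance is at most $\|pv\|/\delta$. It remains to consider the compact set $K_n'$ of those $x\in K_n$ at which $\|pv\|/\delta\ge1/n$. There $f=\|p^{3/2}v\|^2>0$, so $h\ne0$. Because $\Lambda\mu=0$, we have
$$(\psi\Phi+Y\Xi)\mu=\psi hv+\eps y$$
with a polynomial vector $y$ that depends on neither $\eps$ nor $\lambda$. On $K_n'$ the distance is therefore at most $\eps\|py\|/|\psi h\delta|$, which tends to zero uniformly with $\eps$. This proves the claim and completes the induction.

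\medskip
\textit{Step 5. The limit.} Let $W$ be the infinite row that extends all $W_n$, and $B$ the infinite matrix that extends all $B_n$. Entry by entry,
$$W^\ast PW=\psi B+\sum_{g\in\widehat S}g\,|s_g|^2,$$
where each $s_g$ is block diagonal with finite blocks. The entries of $W$, $B$ and $s_g$ have bounded degree. Multiply the $j$-th columns of $W$ and of the $s_g$ by $c_j>0$, and the $(i,j)$ entry of $B$ by $c_ic_j$. This preserves the identity, the ranges of the $W_n(x)$, and the property $B_n\in\Sigma^2$. If the $c_j$ decrease fast enough, all coefficients of $W$, $B$ and $s_g$ become Hilbert--Schmidt operators. By Lemma \ref{limit}, $B\in\Sigma^2$. Since $\psi$ is a square, $W^\ast PW\in T_S$.

The second half of \eqref{goal} follows from \eqref{finiterank} when $\varphi(x)=0$. When $\varphi(x)\ne0$ it follows from \eqref{approx}, since $x\in K_n$ for all large $n$.

Finally, suppose that $p(x)$ is zero or of infinite rank for each $x\in K_S$. Then $p=0$ on $K_S\cap\{\varphi=0\}$, so we may omit $Q$ and start with the empty row $W_0$ and $\eta_0=1$. In this case $l$, $m$ and $N$ depend only on $d$, $S$ and $\deg p$.
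\end{proof}

Our first application removes strict positivity from the multivariate operator Fej\'er--Riesz theorem. By \cite{dkmv,sd}, a denominator is unavoidable as soon as there are two variables.

\begin{cor}
\label{fejer}
Let $H$ be as in Theorem \ref{nonneg} and $p$ a hermitian trigonometric polynomial on $\TT^n$ with coefficients in $B(H)$. Then $p\ge0$ if and only if there are $q,s\in\CC[z_1,\ldots,z_n]\otimes B(H)$ such that
$$q(z)^\ast p(z)q(z)=s(z)^\ast s(z),\qquad\ker q(z)^\ast=\ker p(z)\qquad(z\in\TT^n).$$
\end{cor}

\begin{proof}
Apply Theorem \ref{nonneg} with $z_j=x_j+iy_j$ and the constraints $\pm(x_j^2+y_j^2-1)$. On $\TT^n$ only a finite sum of hermitian squares remains. It is a single square because $H\oplus\cdots\oplus H\cong H$. Multiplying $q$ and $s$ by a monomial makes them analytic. The converse is proved as before.
\end{proof}

In Theorem \ref{nonneg}, $q(x)$ has dense range wherever $p(x)$ is injective. The next example shows that one cannot ask for surjectivity, even at a single point.

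\begin{ex}
Let $f=x_1^4x_2^2+x_1^2x_2^4+x_3^6-3x_1^2x_2^2x_3^2$ be the Motzkin form, which is nonnegative but not a sum of squares. Let $(y_n)$ be dense in $\RR^3$ and put $p:=\diag(c_nf(x-y_n))$, where the $c_n>0$ are so small that $p$ has bounded coefficients. Suppose that $q^\ast pq=|s|^2$ and that $q$ is surjective at some real point. Near this point $q$ has the real analytic right inverse $r=q^\ast(qq^\ast)^{-1}$, so $p=|sr|^2$ there. For some $n$ it follows that $f(x-y_n)$ is, near $y_n$, the squared norm of a real analytic vector function. Comparing the terms of lowest order at $y_n$, we find that $f$ is a sum of squares, which is false.
\end{ex}

\section{Theorem \ref{universal}}
\label{universalsec}

In this section we construct the universal denominators. It is convenient to invert $\rho$. Thus all operator functions in this section and in the proof of Theorem \ref{strict} belong to $\CC[x,\rho^{-1}]\otimes B(H_1,H_2)$ for suitable Hilbert spaces $H_1,H_2$.

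For hermitian $a$ and $b$, write $a\preceq b$ if $b-a$ is a finite sum of elements $g|s|^2$ with $g\in S\cup\{1\}$. This relation is preserved by congruences and by multiplication with scalar sums of squares. Every integer power of $\rho$ is a sum of squares, and $2\rho^j\preceq\rho^{j+1}$. From $|L_1+\cdots+L_n|^2\preceq n\sum|L_i|^2$ we see that every $B$ satisfies $|B|^2\preceq\rho^m$ for all large $m$.

Write $L\lesssim R$ if $|L|^2\preceq\rho^m|R|^2$ for some $m$. This relation is transitive, and for fixed $R$ the set of all $L\lesssim R$ is closed under sums and left multiplication. If $1\lesssim B$, then $L\lesssim BL$ for every $L$. Finally, write $a\equiv_Rb$ if $a-b$ is a finite sum of terms $B^\ast L$ and $L^\ast B$ with $L\lesssim R$.

\begin{lem}
\label{absorb}
If $a$ and $b$ are hermitian and $a\equiv_Rb$, then for every $j$ there is $m$ such that $b\preceq a+\rho^{-j}+\rho^m|R|^2$.
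\end{lem}

\begin{proof}
Taking hermitian parts, write $a-b=\sum(B_i^\ast L_i+L_i^\ast B_i)$ with $L_i\lesssim R$. Expanding $|\rho^{-n}B_i+\rho^nL_i|^2$ gives $b-a\preceq\rho^{-2n}\sum|B_i|^2+\rho^{2n}\sum|L_i|^2$. Now take $n$ large.
\end{proof}

The Cayley transforms $u_j:=(x_j+i)/(x_j-i)$ are unitary elements of $\CC[x,\rho^{-1}]$. The map $x\mapsto u$ is a bijection from $\RR^d$ onto $(\TT\setminus\{1\})^d$. Let $U_j$ be multiplication by the $j$-th coordinate on $L^2(\TT^d)$. In the next two results $H$ is any Hilbert space and $p\in\CC[x]\otimes B(H)$ is hermitian. Tensor factors equal to the identity are omitted.

\begin{lem}
\label{penalty}
If $p\ge1$ on $K_S$, then for some $m$ we have, on $L^2(\TT^d)\otimes H$,
$$\tfrac12\preceq p+\rho^m\sum_{j=1}^d|U_j-u_j|^2.$$
\end{lem}

\begin{proof}
Choose $k$ such that $2k$ exceeds the degrees of $p$ and of all $g\in S$. For $0\le a<2k$, the function $x_j^a/(1+x_j^2)^k$ is a trigonometric polynomial in $u_j$ which vanishes at $u_j=1$. Hence
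$$\rho^{-k}(p-1)=P(u),\qquad\rho^{-k}g=G_g(u)\quad(g\in S)$$
with hermitian trigonometric polynomials $P$ and $G_g$ that vanish whenever some coordinate equals $1$. In particular $P\ge0$ on the nonempty compact semialgebraic set $K':=\{y\in\TT^d\mid G_g(y)\ge0\text{ for all }g\in S\}$.

Since $P$ is Lipschitz, $P+\vartheta\ge0$ on $\TT^d$, where $\vartheta$ is a constant multiple of the distance to $K'$. By the \L ojasiewicz inequality \cite[Corollary 2.6.7]{bcr} there are $e\ge1$ and $c>0$ such that
$$\vartheta^{2e}\le-\sum_{g\in S}\omega_gG_g\quad\text{on }\TT^d,\qquad\text{where }\omega_g:=c\max(0,-G_g).$$
Evaluating at $U=(U_1,\ldots,U_d)$ turns both inequalities into inequalities between constant operators. Put $\eta:=\rho^{-k-2}$. The polynomial $1-t+t^{2e}$ is a sum of squares in $\RR[t]$. Substituting $t=\eta^{-1}\vartheta(U)$ gives $\vartheta(U)\preceq\eta+\eta^{1-2e}\vartheta(U)^{2e}$. Altogether,
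\begin{equation}
\label{atU}
0\preceq P(U)+\eta-\eta^{1-2e}\sum_{g\in S}\omega_g(U)G_g(U).
\end{equation}

Let $Z$ be the column with entries $U_j-u_j$. The differences $P(U)-P(u)$ and $G_g(U)-G_g(u)$ are left multiples of $Z$. So Lemma \ref{absorb} turns \eqref{atU} into
$$\eta^{1-2e}\sum_{g\in S}\omega_g(U)G_g(u)\preceq P(u)+2\eta+\rho^{m'}|Z|^2$$
for some $m'$. The left side is $\succeq0$, because $\omega_g(U)\ge0$ and $G_g(u)=\rho^{-k}g$. It remains to multiply by $\rho^k$ and to use $2\rho^{-2}\preceq\frac12$.
\end{proof}

We now make the penalty term small. Identify $\ell^2$ with the Hardy space $H^2(\TT^d)$ and put $\cH:=H^2(\TT^d)\otimes H$. Let $V_j$ be the restriction of $U_j$ to $\cH$, and let $J\colon\cH\to H$ take a function to its constant term. Then $E:=J^\ast J=\prod_j(1-V_jV_j^\ast)$. For $l\ge1$ put
\begin{gather*}
\delta:=\rho^{-l},\qquad r:=1-\delta,\qquad\Omega_j:=1-r\bar u_jV_j,\\
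\Omega:=\Omega_1\cdots\Omega_d,\qquad R:=(1-E)\Omega .
\end{gather*}
Note that $r$ is a sum of squares and that $J\Omega=J$. At a real point $x$, the kernel of $R$ consists of the Szeg\H o kernel at $ru$ tensored with the vectors of $H$.

\begin{prop}
\label{key}
We have $1\lesssim\Omega$ and $1\lesssim\Omega^\ast$. If $p\ge\rho^{-N}$ on $K_S$, then for every sufficiently large $l$ there is $m$ such that
\begin{equation}
\label{keyineq}
\rho^{-m}\preceq J^\ast pJ+\rho^m|R|^2.
\end{equation}
\end{prop}

\begin{proof}
For every $C$ we have the identity
$$|1-rC|^2=\delta^2+r|1-C|^2+r\delta(1-|C|^2).$$
With $C=\bar u_jV_j$ and $C=u_jV_j^\ast$ it gives $1\lesssim\Omega_j$ and $1\lesssim\Omega_j^\ast$. These properties pass to products, which proves the first assertion.

Put $L_j:=V_j^\ast-r\bar u_j=V_j^\ast\Omega_j$. Since $V_j^\ast$ commutes with $\Omega_i$ for $i\ne j$ and $V_j^\ast E=0$, we get
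$$L_j\lesssim\Big(\prod_{i\ne j}\Omega_i\Big)L_j=V_j^\ast\Omega=V_j^\ast R\lesssim R.$$
This has two consequences. First, the compression of $|U_j-u_j|^2$ to $\cH$ is
\begin{equation}
\label{first}
2-u_jV_j^\ast-\bar u_jV_j=2\delta-u_jL_j-\bar u_jL_j^\ast\equiv_R2\delta.
\end{equation}
Second, if $B$ commutes with $V_j$, then
$$B(V_jV_j^\ast-r^2)=V_jBL_j+L_j^\ast\,r\bar u_jB\equiv_R0.$$
We apply this with $B=p\prod_{i<j}(1-V_iV_i^\ast)$ for $j=d,\ldots,1$ and obtain
\begin{equation}
\label{second}
J^\ast pJ=pE\equiv_R\kappa p,\qquad\text{where }\kappa:=(1-r^2)^d=\delta^d(1+r)^d.
\end{equation}
The function $\kappa$ is a sum of squares and $\delta^d\preceq\kappa$.

It suffices to prove \eqref{keyineq} for $\rho^Np$, so we may assume that $p\ge1$ on $K_S$. Let $m_0$ be the exponent given by Lemma \ref{penalty}, and let $l$ be so large that $2d\rho^{m_0}\delta\preceq\frac14$. Compress the inequality of that lemma to $\cH$ and multiply it by $\kappa$. By \eqref{first} and \eqref{second}, the resulting right side is $\equiv_RJ^\ast pJ+2d\kappa\rho^{m_0}\delta$. Lemma \ref{absorb} now gives, for some $m$,
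$$\rho^{-dl-2}\preceq\tfrac14\kappa\preceq J^\ast pJ+\rho^{-dl-3}+\rho^m|R|^2.$$
After enlarging $m$, this implies \eqref{keyineq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
For $n>dl$ put
$$q_{l,n}:=\rho^n(E+\rho^nR)=\rho^n\big(E+\rho^n(1-E)\big)\Omega .$$
This is a polynomial which acts only on the factor $\ell^2$. It is invertible at real points because $0<r<1$ there. If (2) holds, then $p(x)\ge\|q_{l,n}(x)\|^{-2}$ on $K_S$, which gives (1).

Assume (1) and represent $\cA$ faithfully and unitally on a Hilbert space $H$. By Proposition \ref{key} there are $l$ and $m$ with $t:=J^\ast pJ+\rho^m|R|^2-\rho^{-m}\succeq0$. The coefficients of all operator functions used to prove this lie in minimal tensor products of $\cA$ with spaces of operators between separable Hilbert spaces. Indeed, they arise from such elements by algebraic operations and by taking square roots of positive constants. Now
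$$q_{l,n}^\ast(p\oplus1)q_{l,n}-1=\rho^{2n}t+(\rho^{2n}-\rho^m)|\rho^nR|^2+(\rho^{2n-m}-1).$$
For large $n$ all denominators are cleared, and each of the three terms belongs to $M_S(B(\ell^2)\otimes_{\min}\cA)$.
\end{proof}

\section{Theorems \ref{strict} and \ref{finite}}
\label{lastsec}

To pass from $p\oplus1$ to $p$, we find a substitute for the summand $1$ inside $p$ itself. This is where Theorem \ref{stengle} and the products of the constraints come in.

\begin{proof}[Proof of Theorem \ref{strict}]
If (2) holds and $x\in K_S$, then $q(x)$ is surjective, and therefore $p(x)\ge\|q(x)\|^{-2}$. This gives (1).

Assume (1). We use the notation of Section \ref{universalsec} with $\widehat S$ in place of $S$, which does not change $K_S$. It suffices to find an operator function $q\colon\cH\to H$ with
\begin{equation}
\label{twogoals}
\rho^{-m}\preceq q^\ast pq\ \text{ for some }m,\qquad 1\lesssim q^\ast .
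\end{equation}
Indeed, $\cH\cong H$, and multiplying $q$ by a large power of $\rho$ then gives (2). As before, we may assume that $p\ge1$ on $K_S$. Fix $l$ and $m$ as in Proposition \ref{key}.

An orthonormal sequence of pairwise decoupled vectors for $p$ defines an isometry $X\colon\ell^2\to H$ such that $D:=X^\ast pX$ is diagonal. The entries of $D$ are $\ge1$ on $K_S$ and form a bounded set of polynomials. By the last assertion of Lemma \ref{uniform}, there is a real diagonal operator polynomial $a$ with $1\preceq aDa=a^2D$. Since $|a^2D|^2=|a^2D-1|^2+2(a^2D-1)+1$, we also have
\begin{equation}
\label{aD}
1\lesssim a^2D\lesssim aD .
\end{equation}

Put $\cH_0:=\ker J$ and regard $R$ as a map into $\cH_0$. With respect to $\cH=H\oplus\cH_0$, the function $\Omega$ is the column with entries $J$ and $R$. Choose isometries $\Gamma_1\colon\cH_0\to\ell^2$ and $\Gamma_2\colon\ell^2\to\ell^2$ with $\Gamma_1\Gamma_1^\ast+\Gamma_2\Gamma_2^\ast=1$. With $\lambda:=\rho^n$, define
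$$R':=\Gamma_1R+\Gamma_2X^\ast pJ,\qquad q:=J+\lambda XaR'.$$

\medskip
\textit{Claim 1.} For large $n$ we have $\rho^{-m}\preceq q^\ast pq$.
\medskip

Since $X^\ast pJ=\Gamma_2^\ast R'$,
$$q^\ast pq=J^\ast pJ+R'^\ast\big(\lambda(\Gamma_2a+a\Gamma_2^\ast)+\lambda^2aDa\big)R'.$$
There is $j$ with $-\rho^j\preceq\Gamma_2a+a\Gamma_2^\ast$. So the middle factor is $\succeq\lambda^2-\lambda\rho^j$, which is $\succeq\rho^m$ for large $n$. As $|R|^2\preceq|R'|^2$, the claim follows from \eqref{keyineq}.

\medskip
\textit{Claim 2.} For large $n$ we have $1\lesssim q^\ast$.
\medskip

Put $L_1:=\Gamma_1^\ast aX^\ast$, $L_2:=\Gamma_2^\ast aX^\ast$ and $L_0:=1+\lambda pXL_2$. Then
$$q^\ast=J^\ast L_0+\lambda R^\ast L_1=\Omega^\ast\begin{bmatrix}L_0\\ \lambda L_1\end{bmatrix}.$$
Since $1\lesssim\Omega^\ast$, we get $L_0\lesssim q^\ast$ and $L_1\lesssim q^\ast$. Hence
$$(\Gamma_2+\lambda aD)L_2=aX^\ast L_0-\Gamma_1L_1\lesssim q^\ast .$$
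From $\lambda^2|aD|^2\preceq2|\Gamma_2+\lambda aD|^2+2$ and \eqref{aD} we see that $1\lesssim\Gamma_2+\lambda aD$ for large $n$. Therefore $L_2\lesssim q^\ast$, and so $1=L_0-\lambda pXL_2\lesssim q^\ast$.

\medskip
The two claims give \eqref{twogoals}.
\end{proof}

The following examples show that scalar denominators do not suffice in Theorem \ref{strict}, and that its condition (1) does not follow from pointwise invertibility.

\begin{ex}
Let $F$ be the diagonal operator polynomial whose entries form a dense sequence in the set of nonnegative ternary sextic forms of norm one. By \cite{jkv,r2}, no nonzero scalar polynomial $h$ satisfies $|h|^2F\in\Sigma^2$. The polynomial $p:=1+x_4^2F$ is $\ge1$ on $\RR^4$. It has no scalar denominator either, as one sees by taking the leading coefficient in $x_4$.
\end{ex}

\begin{ex}
Let $d=1$ and let $p$ be diagonal with entries $n^{-2}\big((x-n)^2+e^{-n}\big)$, $n\ge1$. For each real $x$ these entries are positive and tend to $1$, so $p(x)$ is positive and invertible. But $p(n)$ has the eigenvalue $n^{-2}e^{-n}$, so no power of $\rho$ is a lower bound for $p$. Theorem \ref{nonneg} still applies to $p$.
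\end{ex}

We finish with the finite-dimensional case. Here we orthogonalize by counting dimensions, as in Siegel's lemma, instead of using determinants.

\begin{proof}[Proof of Theorem \ref{finite}]
Put $\gamma:=3^d+1$ and $r:=\lceil(1-\eps)n\rceil$. For $1\le j\le r$ let
$$s_j:=\frac{n-j+1}{n}>\eps,\qquad N_j:=\lfloor(k+1)s_j^{-\gamma}\rfloor .$$
We construct nonzero $w_j\in\CC[x]^n$ of degree at most $N_j$ such that, for every $i<j$,
$$w_i^\ast pw_j=0\ \text{ if }pw_i\ne0,\qquad w_i^\ast w_j=0\ \text{ if }pw_i=0 .$$
There are $n(N_j+1)^d$ unknown coefficients. The $i$-th condition consists of at most $(N_j+1)^d(1+t_i)^d$ homogeneous linear equations, where
$$t_i:=\frac{N_i+k}{N_j+1}\le2\Big(\frac{s_j}{s_i}\Big)^\gamma\le2 .$$
By convexity, $(1+t)^d\le1+\frac12\,3^dt$ for $0\le t\le2$. Hence
$$\sum_{i<j}(1+t_i)^d<j-1+3^dn\int_{s_j}^\infty\Big(\frac{s_j}{s}\Big)^\gamma ds=j-1+ns_j=n,$$
and a nonzero solution $w_j$ exists.

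We have $w_i^\ast pw_j=0$ for all $i\ne j$. Put $f_j:=w_j^\ast pw_j$. Since $p\ge0$ on a set with nonempty interior, $f_j=0$ if and only if $pw_j=0$. Suppose that $w_j=\sum_{i<j}c_iw_i$ with $c_i\in\CC(x)$. Multiplying by $w_i^\ast p$ gives $c_i=0$ whenever $pw_i\ne0$. The remaining $w_i$ are orthogonal to $w_j$, so $w_j^\ast w_j=0$, which is impossible. Thus $w_1,\ldots,w_r$ are linearly independent over $\CC(x)$.

The polynomials $f_j$ are nonnegative on $K_S$, and their degree is at most $k+2(k+1)\eps^{-\gamma}$. If $f_j\ne0$, Lemma \ref{uniform} with $\varphi=f_j$ gives $a_j$ with $a_j^2f_j\in f_j^{2m}+T_S$, with degree bounds independent of $n$ and $p$. Here $a_j\ne0$ because $K_S$ has nonempty interior. If $f_j=0$, put $a_j:=1$. Then $q:=[\,a_1w_1\ \cdots\ a_rw_r\,]$ has the required properties.
\end{proof}

\end{document}
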